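# Wintgen ideal submanifolds: holomorphic data and the compact classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Ma and Wang classified the umbilic-free Wintgen ideal submanifolds whose canonical distribution is integrable. We remove the integrability hypothesis. In every dimension $m\ge3$ and codimension $p\ge 2$, non-umbilic germs are classified by $m+p-2$ free holomorphic functions of one variable. We also classify the closed Wintgen ideal submanifolds, with no assumption on umbilics. For $m\ge4$ they are round spheres. For $m=3$ they are, up to Möbius transformations and finite coverings, minimal circle bundles over isotropic algebraic curves.

## 1. Introduction

Let $f:M^m\to S^n$ be a smooth immersion, with $n=m+p$, $m\ge3$ and $p\ge2$. Let $\alpha$ be its second fundamental form, $H$ its mean curvature vector, and $\alpha^0$ the traceless part of $\alpha$. Inner products are extended complex bilinearly. A complex vector $e$ is *unit isotropic* if $\langle e,e\rangle=0$ and $\langle e,\bar e\rangle=1$.

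The immersion is *Wintgen ideal* if it attains equality everywhere in the DDVV inequality, proved in [GT, Lu]. By [GT], this means that at each point
$$\alpha^0=\rho\,(\theta^2\otimes\bar\nu+\bar\theta^2\otimes\nu),\qquad \theta=\langle\,\cdot\,,\bar e\rangle, \tag{1}$$
where $\rho\ge0$, $e$ is a unit isotropic tangent vector, and $\nu$ is a unit isotropic normal vector. The umbilics are the zeros of $\rho$. Elsewhere the *canonical distribution* $\mathbb D=\operatorname{span}(\operatorname{Re}e,\operatorname{Im}e)$ is defined, and an orientation of $\mathbb D$ determines the lines $\mathbb Ce$ and $\mathbb C\nu$. Condition (1) is conformally invariant, so our results apply to all space forms.

### Previous results

*Local results.* Li, Ma and Wang [LMW] proved that if $\mathbb D$ is integrable, then $f$ is locally Möbius equivalent to a cone, a cylinder or a rotational submanifold over a superminimal surface. Xie, Li, Ma and Wang [XLMW1] extended this reduction to the case where $\mathbb D$ generates any proper integrable distribution. This leaves the irreducible submanifolds undetermined.

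Complete descriptions are known in codimension two [DT, LMWX] and in the Möbius homogeneous case [XLMW2]. In general, Ma and Xie [MX] showed that $M$ is locally part of a sphere bundle over a Riemann surface, with harmonic conformal Gauss map.

Most recently, Dajczer and Vlachos [DV] described the generic Wintgen ideal submanifolds with $m\ge4$ as compositions of a hypersurface with a minimal immersion into it. That immersion must satisfy further equations, and their theorem does not cover $m=3$.

*Global results.* Onti, Polymerakis and Vlachos [OPV] constructed closed minimal examples with $m=3$. They observed that all known closed examples, other than surfaces and round spheres, have dimension three.

For immersions *assumed to be minimal in the sphere*, Dajczer, Kasioumis, Savas-Halilaj and Vlachos [DKSV] proved that completeness and relative nullity at least $m-2$ force $m=3$, unless the immersion is totally geodesic. They also gave a local parametrization that covers the compact ones. The general local and global classification is posed as a problem in [DV].

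### New results

A *datum* is a triple $(\mathbf a,\mathbf c,\ell)$ consisting of arbitrary holomorphic germs
$$\mathbf a:(\mathbb C,0)\to\mathbb C^{p-2},\qquad \mathbf c:(\mathbb C,0)\to\mathbb R^{m-1,1}\otimes\mathbb C,$$
and a null line $\ell\subset\mathbb R^{m-1,1}$ not orthogonal to $\mathbf c(0)$. Equivalence of data is generated by passing to $(\overline{\mathbf a(\bar z)},\overline{\mathbf c(\bar z)},\ell)$ and to
$$\big(\varepsilon_1O_1\mathbf a(\varepsilon_0z),\ \varepsilon_2O_2\mathbf c(\varepsilon_0z),\ O_2\ell\big), \tag{2}$$
where $O_1\in O(p-2)$, $O_2\in O^+(m-1,1)$, $|\varepsilon_j|=1$ and $\varepsilon_1\varepsilon_2=\varepsilon_0^3$.

**Theorem A.** *Germs of Wintgen ideal submanifolds $M^m\to S^{m+p}$ at non-umbilic points, up to Möbius transformations and reparametrization, are in bijection with equivalence classes of data. The bijection is given by formula (10) below.*

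*Let $S\subset\mathbb R^{m-1,1}$ be the span of the real and imaginary parts of all values of $\mathbf c$. Then:*

1. *The germ is Möbius equivalent, on a dense open set, to a minimal submanifold of a space form if and only if $\dim S<m$.*
2. *$\mathbb D$ is integrable if and only if $\dim S=1$.*

Thus the theorem of [LMW] concerns the case where $\mathbf c$ is a scalar function times one real vector.

For the global result, let $\Sigma$ be a closed connected Riemann surface. Let $\gamma:\Sigma\to\mathbb{CP}^n$ be a holomorphic immersion whose local holomorphic lifts satisfy
$$\langle\gamma,\gamma\rangle=\langle\gamma',\gamma'\rangle=\langle\gamma'',\gamma''\rangle=0. \tag{3}$$
Define a circle bundle over $\Sigma$ and a map from it to $S^n$ by
$$M_\gamma=\{(x,\Gamma):\Gamma\in\gamma(x),\ \langle\Gamma,\bar\Gamma\rangle=2\},\qquad f_\gamma(x,\Gamma)=\operatorname{Re}\Gamma .$$

**Theorem B.** *Each $f_\gamma$ is a minimal Wintgen ideal immersion. Conversely, let $f:M^m\to S^n$, $m\geq3$, be a smooth Wintgen ideal immersion of a closed connected manifold, not totally umbilic. Then $m=3$, and after a Möbius transformation $f$ is minimal. Moreover, on $M$ or a double cover $M'$, it is then the composition of a finite covering onto some $M_\gamma$ with $f_\gamma$.*

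**Corollary.** *A closed connected Wintgen ideal submanifold of dimension at least four is a round sphere. A closed connected Wintgen ideal threefold in $S^5$ is, up to Möbius transformations and finite coverings, the Hopf lift of an immersed algebraic curve in $\mathbb{CP}^2$.*

Theorem B assumes neither minimality, nor analyticity, nor anything about the umbilic set. Section 5 shows that it fails for immersions of class $C^{2,1}$.

*Sources of the methods.* Equations (8) below and the sphere bundle structure are due to [MX]; see also the frame sequence of [XLMW2]. We rederive them and show that they are exactly the equations of a primitive map, in the sense of [BP], into a 6-symmetric space. Theorem A then follows by the loop group method of [DPW]. The main new step for Theorem B is estimate (17), which shows that the surface of leaves carries no nonconstant bounded subharmonic function.

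## 2. Cyclic splittings

Let $\mathbb L=\mathbb R^{n+1,1}$ and fix a future unit timelike vector $v$. View $S^n$ as the unit sphere of $v^\perp$, and identify a point $f$ with the null line through $Y=v+f$. The Möbius group is $O^+(\mathbb L)$.

A *cyclic splitting* over a Riemann surface $\Sigma$ is a smooth decomposition $\Sigma\times\mathbb L_{\mathbb C}=\bigoplus_{j\in\mathbb Z/6}V_j$ such that:

* $\bar V_j=V_{-j}$, and $\langle V_i,V_j\rangle=0$ unless $i+j=0$;
* $V_1$ and $V_2$ are line bundles, and $V_3=E\otimes\mathbb C$ with $E$ Lorentzian of rank $m$;
* $\partial_zV_j\subset V_j\oplus V_{j+1}$, and the induced map $V_1\to V_2$ is nowhere zero.

Its *conjugate* is the splitting $(V_{-j})$ over $\bar\Sigma$.

Write $d=D+\Psi\,dz+\bar\Psi\,d\bar z$, where the metric connection $D$ preserves each $V_j$, and $\Psi$ is skew and raises $j$ by one. For unit sections $\xi$ of $V_1$ and $\eta$ of $V_2$,
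$$\begin{gathered}\Psi\xi=b\eta,\qquad \Psi\eta=\zeta,\qquad \Psi\bar\eta=-b\bar\xi,\qquad\Psi\bar\xi=a,\\ \Psi|_{V_3}=-\langle\cdot,\zeta\rangle\bar\eta,\qquad \Psi|_{V_0}=-\langle\cdot,a\rangle\xi,\end{gathered} \tag{4}$$
with $a\in V_0$, $b\ne0$ and $\zeta\in V_3$. Separating $d^2=0$ by degree gives
$$D_{\bar z}\Psi=0,\qquad R:=[D_z,D_{\bar z}]=\bar\Psi\Psi-\Psi\bar\Psi .$$
Put $h=\langle\zeta,\bar\zeta\rangle$ and $q=\langle\zeta,\zeta\rangle$. Then, for $u\in V_3$,
$$R\xi=(|a|^2-|b|^2)\xi,\qquad R\eta=(|b|^2-h)\eta,\qquad Ru=\langle u,\bar\zeta\rangle\zeta-\langle u,\zeta\rangle\bar\zeta. \tag{5}$$

The *envelope* of the splitting is the $S^{m-2}$-bundle of null lines in $E$, with its tautological map to $S^n$.

**Proposition 1.** (a) *The envelope is immersed exactly at the null lines $\mathbb RY$ with $\langle Y,\zeta\rangle\ne0$. There it is Wintgen ideal, $\mathbb D$ is orthogonal to the fibres, and*
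$$\rho=\frac{|b|\,|\langle Y,v\rangle|}{|\langle Y,\zeta\rangle|}. \tag{6}$$
(b) *Near a non-umbilic point, every Wintgen ideal immersion is an open part of the envelope of a cyclic splitting. The splitting is unique up to conjugation, and an orientation of $\mathbb D$ fixes it.*

*Proof.* (a) Normalize $\langle Y,v\rangle=-1$ and put $w=\langle Y,\zeta\rangle$. Then
$$dY=DY-w\,dz\,\bar\eta-\bar w\,d\bar z\,\eta .$$
If $w\neq0$, a vector in $\ker dY$ is vertical, hence zero. If $w=0$, then $dY$ takes values in the $(m-2)$-dimensional space $E\cap Y^\perp\cap v^\perp$.

Suppose $w\ne0$. The rank $p$ bundle $W=V_{-1}\oplus V_0\oplus V_1$ is nondegenerate and orthogonal to $Y$ and $dY$. So its sections are $\sigma=\mu+l(\mu)Y$, where $\mu$ is normal and $l$ is a linear form. They satisfy
$$-\langle d\sigma,dY\rangle=\langle\alpha,\mu\rangle-l(\mu)\langle\cdot,\cdot\rangle .$$
The left side is $0$ for $\sigma\in V_0$, and is $bw\,dz^2$ for $\sigma=\xi$.

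Since $\eta$ is orthogonal to $W$ and $Y$, it is a unit isotropic tangent vector modulo $Y$. Hence $w\,dz=-\langle dY,\eta\rangle$ is a unit isotropic covector, and $dz^2$ is traceless. This gives $l=\langle H,\cdot\rangle$, then (1) and (6), and $\mathbb D^\perp=\ker dz$.

It also shows that the immersion determines $W$ and the pair $\{V_1,V_{-1}\}$. The line $V_2$ is spanned by the $W^\perp$-component of $d\xi$. This proves the uniqueness in (b).

(b) For a normal field $\mu$, let $A^0_\mu$ be the traceless shape operator and put $\psi_\mu=\langle\nabla^\perp H,\mu\rangle$. The Codazzi equation says that
$$(\nabla_XA^0_\mu)X'-A^0_{\nabla^\perp_X\mu}X'+\psi_\mu(X)X'$$
is symmetric in $X,X'$.

First take a real $\mu\perp\nu$, and put $\chi=\langle\nabla^\perp\nu,\mu\rangle$. The component along $e$ gives $\rho\,\chi\wedge\bar\theta+\psi_\mu\wedge\theta=0$, so $\psi_\mu\wedge\theta\wedge\bar\theta=0$. The component along a unit vector $e_3\perp\mathbb D$ gives $\psi_\mu\wedge\langle\cdot,e_3\rangle=0$. Hence $\psi_\mu=0$ and $\chi\wedge\bar\theta=0$.

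Next take $\mu=\nu$ and pair with $\bar e$. This gives $\psi_\nu\wedge\theta=0$. So for some function $k$,
$$\nabla^\perp H=-\rho\,(k\,\theta\otimes\bar\nu+\bar k\,\bar\theta\otimes\nu). \tag{7}$$

Set $\hat\mu=\mu+\langle H,\mu\rangle Y$. Then $d\hat\mu=-A^0_\mu+\widehat{\nabla^\perp\mu}+\psi_\mu Y$. Define
$$\xi=\hat\nu,\qquad\eta=-(\bar e+kY),\qquad\omega=\rho\theta,\qquad V_0=\{\hat\mu:\mu\perp\nu,\bar\nu\}.$$
Let $V_1=\mathbb C\xi$ and $V_2=\mathbb C\eta$, let $V_{-1},V_{-2}$ be their conjugates, and let $V_3$ be the orthogonal complement of these five bundles. Then $Y\in E$ and $dV_0\subset V_{-1}\oplus V_0\oplus V_1$. Moreover
$$d\xi=\phi\,\xi+\omega\,\eta+\bar\omega\,a',\qquad d\eta=\phi'\eta+\omega\,\zeta'-\bar\omega\,\xi, \tag{8}$$
with $1$-forms $\phi,\phi'$ and with $a'\in V_0$, $\zeta'\in V_3$. The first equation follows from the Codazzi identities above. In the second, the $V_3$-component of $d^2\xi=0$ gives $\omega\wedge(d\eta)_{V_3}=0$, and the other components follow from orthogonality.

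The $\eta$-component of $d^2\xi=0$ is $d\omega=(\phi-\phi')\wedge\omega$. So $\mathbb D^\perp=\ker\omega$ is integrable, and $\omega$ defines a complex structure on the local leaf space. By (8), the $V_j$ descend to a cyclic splitting there. Sending a point to its leaf and its null line $\mathbb RY$ is an immersion of $M$ into the envelope, hence a local diffeomorphism. ∎

By uniqueness, the splitting is equivariant under Möbius transformations.

## 3. Proof of Theorem A

Fix a model decomposition $(V_j^0)$ of $\mathbb L_{\mathbb C}$ with $V_0^0=\mathbb C^{p-2}$, $E^0=\mathbb R^{m-1,1}$, and unit vectors $\xi_0\in V^0_1$, $\eta_0\in V^0_2$. The Möbius group acts transitively on such decompositions, with stabilizer
$$K=O(p-2)\times U(1)^2\times O^+(m-1,1).$$
So we may consider germs of splittings at $o\in\Sigma$ whose value at $o$ is the model.

Let $\mathfrak g_j\subset\mathfrak{so}(\mathbb L_{\mathbb C})$ consist of the maps raising degree by $j$. The elements of $\mathfrak g_1$ are the maps (4), which we write $\Psi(a,b,\zeta)$, with $a,b,\zeta$ arbitrary.

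**Loop groups.** Let $\epsilon=e^{2\pi i/6}$, and let $\tau$ act on $V_j^0$ by $\epsilon^j$. Let $\Lambda$ be the Banach Lie group of loops $g:S^1\to SO(\mathbb L_{\mathbb C})$ with absolutely summable Fourier coefficients and $g_{\epsilon\lambda}=\tau g_\lambda\tau^{-1}$. Its Lie algebra consists of the series $\sum\lambda^jX_j$ with $X_j\in\mathfrak g_j$. We use three subgroups:

* $\Lambda^+$, the loops of the form $I+\sum_{j>0}\lambda^jX_j$;
* $\Lambda^-$, the loops involving only powers $j\le0$, whose constant terms preserve each $V_j^0$;
* $\Lambda^{\mathbb R}$, the real loops.

We have $\operatorname{Lie}\Lambda=\operatorname{Lie}\Lambda^+\oplus\operatorname{Lie}\Lambda^-$. Also, the elements of $\operatorname{Lie}\Lambda^-$ with imaginary constant term form a complement to $\operatorname{Lie}\Lambda^{\mathbb R}$. By the inverse function theorem, every loop near $I$ factors both in $\Lambda^+\Lambda^-$ and in $\Lambda^{\mathbb R}\Lambda^-$, with factors depending real analytically on the loop and equal to $I$ at $I$. The first factorization is unique. The second is unique up to $\Lambda^{\mathbb R}\cap\Lambda^-\subset K$.

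**From a splitting to holomorphic data.** Write $V_j=g_1V_j^0$ for a real frame $g_1$ with $g_1(o)=I$. The condition $\partial_zV_j\subset V_j\oplus V_{j+1}$ says that
$$g_1^{-1}dg_1=\kappa_1+\kappa_0+\bar\kappa_1,$$
where $\kappa_j$ is $\mathfrak g_j$-valued and $\kappa_1$ has type $(1,0)$.

The form $\lambda\kappa_1+\kappa_0+\lambda^{-1}\bar\kappa_1$ is flat for every $\lambda$. Indeed, in its curvature the coefficients of $\lambda^{\pm2}$ vanish by type, and the others are the graded components of the curvature at $\lambda=1$.

Integrate this form to a $\Lambda^{\mathbb R}$-valued map $g$ with $g(o)=I$, and factor $g=g^+g^-$. Then
$$(g^+)^{-1}dg^+=g^-(g^{-1}dg)(g^-)^{-1}-dg^-(g^-)^{-1}.$$
The left side has only powers $\ge1$ and the right side only powers $\le1$. So both equal $\lambda\beta$, where $\beta$ is $\kappa_1$ conjugated by the constant term of $g^-$.

Thus $\beta$ is a $\mathfrak g_1$-valued $(1,0)$-form with nonzero $b$-component. It is closed by the Maurer–Cartan equation, hence holomorphic. Changing the frame multiplies $g$ on the right by a $K$-valued map and leaves $g^+$ unchanged. There is a unique coordinate $z$ centred at $o$ in which
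$$(g^+)^{-1}dg^+=\lambda\,\Psi(\mathbf a(z),1,\mathbf c(z))\,dz,\qquad g^+(0)=I. \tag{9}$$

**From holomorphic data to a splitting.** Given $\mathbf a$ and $\mathbf c$, solve the linear ODE (9) and factor $g^+=g\,(g^-)^{-1}$ with $g$ real. The form $g^{-1}dg$ is real and has only powers $\le1$, and its $\lambda$-coefficient is conjugate to $\beta$ by the constant term of $g^-$. So it has the shape $\lambda\kappa_1+\kappa_0+\lambda^{-1}\bar\kappa_1$ above, and $g_1V_j^0$ is a cyclic splitting, where $g_1=g|_{\lambda=1}$.

The two constructions are mutually inverse, by the uniqueness properties of the factorizations. The envelope is the real analytic map
$$f(z,[y])=[\,g_1(z)\,y\,],\qquad y\in\mathbb R^{m-1,1}\text{ null}. \tag{10}$$
Since $\zeta(0)=\mathbf c(0)$, it is immersed at $(0,\ell)$ exactly when $\ell\not\perp\mathbf c(0)$.

**Equivalence.** By Proposition 1, the only remaining freedom is the action of $K$ and conjugation. The element $(O_1,u_1,u_2,O_2)\in K$ acts on $\beta$ by the adjoint action, which sends
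$$(a,b,\zeta)\mapsto(u_1O_1a,\ u_2b/u_1,\ O_2\zeta/u_2).$$
Renormalizing $z$ gives (2), with $\varepsilon_0=u_1/u_2$, $\varepsilon_1=\varepsilon_0u_1$ and $\varepsilon_2=\varepsilon_0/u_2$. All triples allowed in (2) occur.

The conjugate splitting is returned to the model by the involution $\iota$ that exchanges $\xi_0,\eta_0$ with $\bar\xi_0,\bar\eta_0$ and fixes $V_0^0\oplus V_3^0$. This replaces $\beta$ by $\iota\bar\beta\iota$, which conjugates the data. The bijection is proved.

**Constant vectors.** We claim that a vector $u\in E^0$ lies in every $E_x$ if and only if $u\perp S$.

Suppose $u\in E_x$ for all $x$. Then $y=g_1^{-1}u\in E^0$ satisfies $dy+(\kappa_1+\kappa_0+\bar\kappa_1)y=0$. By degree, $\kappa_1y=\bar\kappa_1y=0$, so $g_\lambda y=u$ for all $\lambda$. Comparing powers of $\lambda$ in $(g^+)^{-1}u=g^-y$ gives $g^+u=u$. Hence $\beta u=0$, that is, $u\perp S$.

Conversely, if $u\perp S$ then $g^+u=u$. So $g^{-1}u=(g^-)^{-1}u$ is real and has no positive powers. It therefore equals its constant term, which lies in $E^0$. This proves the claim.

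**Proof of 1.** The space form metrics are $\langle Y,u\rangle^{-2}$ times the round metric, for $0\ne u\in\mathbb L$. The $\mu$-component of the mean curvature in such a metric is a nonzero multiple of $\langle\hat\mu,u\rangle$. So minimality means $u\perp W$.

Differentiating $\langle u,\xi\rangle=0$ then gives $u\perp\eta$, so minimality is equivalent to $u\in E$ everywhere. For such $u$, the set $\{\langle Y,u\rangle\neq0\}$ is dense. Now apply the claim.

**Proof of 2.** By the formula for $dY$, $\mathbb D$ is the horizontal distribution of $D$ on the bundle of null lines. It is integrable if and only if $R|_{V_3}$ preserves each null line in an open set. As $m\ge3$ and $R$ is skew, this means $R|_{V_3}=0$, that is, $\zeta\parallel\bar\zeta$.

If $\dim S=1$, the constant vectors in $E$ form an $(m-1)$-space. It is orthogonal to $\zeta$, so $\zeta\parallel\bar\zeta$.

Conversely, suppose $\zeta\parallel\bar\zeta$. Since $D_{\bar z}\Psi=0$, the real line determined by $\zeta$ is $D$-parallel. Its orthogonal complement in $E$ is flat, and its parallel sections are constant by (4). So $\dim S=1$. ∎

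## 4. Proof of Theorem B

### The examples

By (3), the space $\operatorname{span}(\gamma,\gamma',\gamma'')$ is totally isotropic at each point. On such a space, $\sqrt2\operatorname{Re}$ is an isometric embedding for the Hermitian metric. Hence the cone $(\lambda,z)\mapsto\operatorname{Re}(\lambda\gamma(z))$, $\lambda\in\mathbb C^*$, is immersed and its metric is Hermitian. Its second fundamental form is $\operatorname{Re}(\lambda\,\gamma''^{\perp}dz^2)$, where $\gamma''^\perp$ is the part of $\gamma''$ Hermitian-orthogonal to $\gamma$ and $\gamma'$.

Both $\gamma''^\perp$ and $dz$ are isotropic, and $dz$ vanishes on the radial direction. So the link $f_\gamma$ is minimal and satisfies (1).

From now on, $f$ is as in the converse statement, and $U$ is a component of the non-umbilic set. Let $\tilde U$ be a component of the cover of $U$ given by the orientations of $\mathbb D$.

### Step 1. The surface of leaves

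We use the following fact twice.

**(F)** *If a smooth map has constant rank two and the components of its level sets are compact, then these components are the fibres of a proper submersion onto a surface.*

Indeed, the map is injective on small transversals. So the components have trivial holonomy, and Reeb's local stability theorem gives each of them arbitrarily small saturated product neighbourhoods.

The splitting is defined on all of $\tilde U$. As a map into the manifold of decompositions it has rank two, because $b\neq0$. The components of its level sets are the leaves of $\mathbb D^\perp$, which are therefore closed in $\tilde U$.

Along a leaf $L$, with $\xi,\eta$ held fixed, the vector $\zeta/b$ is independent of the coordinate and is constant. By (6), $\rho$ has a positive lower bound on $L$. Since $\rho=0$ on $\partial U$, the leaf $L$ is compact. It therefore covers the whole sphere of null lines of $E$.

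By (F), the leaf space is a connected Riemann surface $\Sigma$, possibly noncompact. It carries a cyclic splitting with
$$\langle Y,\zeta\rangle\ne0\quad\text{for every nonzero null }Y\in E. \tag{11}$$

### Step 2. Behaviour at the umbilic set

Let $v_E$ be the $E$-component of $v$, and put $F=-\langle v_E,v_E\rangle$. Since $\langle v,\hat\mu\rangle=-\langle H,\mu\rangle$ and $\langle v,\eta\rangle=k$,
$$F=1+|H|^2+2|k|^2 .$$
The image of a leaf consists of the points $Y=v_E/F+F^{-1/2}y$, with $y$ a unit vector in $E\cap v^\perp$. It is a round sphere of Euclidean radius $F^{-1/2}$.

By (7), the continuous function
$$Q=\rho^2(1+|H|^2)+|\nabla^\perp H|^2$$
on $M$ equals $\rho^2F$ on $U$.

**Lemma 2.** *$Q=0$ on $\partial U$.*

*Proof.* Let $x_j\in U$ converge to $x\in\partial U$, so that $\rho(x_j)\to0$. If $F(x_j)$ has a bounded subsequence, we are done. Otherwise the radii of the leaves through $x_j$ tend to zero.

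Let $y_j$ be the unit radial vector of the leaf sphere at $x_j$. Move along the leaf through a quarter of a great circle, to a point $x_j'$. There $y_j=df(X_j')$ for a unit vector $X_j'$ tangent to the leaf, and $\nabla^\perp_{X_j'}H=0$ by (7). We have $x_j'\to x$. Along a subsequence, $X_j'$ converges to a unit vector $X\in T_xM$ with $\nabla^\perp_XH=0$.

Let $X_j$ be the tangential part of $y_j$ at $x_j$. Then $X_j\to X$. Also $X_j\in\mathbb D$, since $y_j$ is orthogonal to the leaf at $x_j$. By (7),
$$2|\nabla^\perp_{X_j}H|^2=|\nabla^\perp H|^2|X_j|^2 .$$
In the limit $\nabla^\perp H(x)=0$, so $Q(x)=0$. ∎

Let $\Phi(x)$, for $x\in\Sigma$, be the maximum of $\log Q$ on the leaf $x$:
$$\Phi(x)=\max_{Y\in E_x\ \text{null}}\ \log\frac{F\,|b|^2\langle Y,v\rangle^2}{|\langle Y,\zeta\rangle|^2}. \tag{12}$$
This function is continuous. By Lemma 2, all its superlevel sets are compact.

### Step 3. The main estimate

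**Lemma 3.** *$\Phi$ is subharmonic on $\{\Phi<-\log2\}$.*

*Proof.* Write $\Delta=\partial_z\partial_{\bar z}$ and fix $x_0$ in this set. By the standard barrier criterion, it suffices to find a smooth $\varphi\le\Phi$ near $x_0$ with $\varphi(x_0)=\Phi(x_0)$ and $\Delta\varphi(x_0)>0$.

At $x_0$ put
$$e_0=v_E/\sqrt F,\qquad c=\langle e_0,\zeta\rangle,\qquad k=\langle v,\eta\rangle,\qquad s=2|k|^2/F .$$
Then $1-s\ge1/F$. Let $Y=e_0+y$ attain the maximum in (12), where $y$ is a unit vector orthogonal to $e_0$. Thus $\langle Y,v\rangle=-\sqrt F$.

Extend $Y$ by $D$-parallel transport along coordinate rays from $x_0$. It stays null. Let $\varphi$ be the logarithm in (12) evaluated on this section, and put $w=\langle Y,\zeta\rangle$. At $x_0$,
$$DY=0,\qquad D_zD_{\bar z}Y=-D_{\bar z}D_zY=\tfrac12RY=\tfrac12(\bar w\zeta-w\bar\zeta). \tag{13}$$
We compute $\Delta\varphi(x_0)$ in three parts.

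(i) Let $\sigma_1$ be a nonvanishing local section of $V_1$ with $D_{\bar z}\sigma_1=0$. Put $\sigma_2=\Psi\sigma_1$ and $Z=\Psi\sigma_2$. These sections are also holomorphic, and $Z$ is a nonzero multiple of $\zeta$. By (5),
$$\Delta\log|\sigma_1|^2=|b|^2-|a|^2,\qquad\Delta\log|\sigma_2|^2=h-|b|^2 .$$
By (13),
$$\Delta\log|\langle Y,Z\rangle|^2=\operatorname{Re}\frac{\langle RY,\zeta\rangle}{w}=\operatorname{Re}(q\bar w/w)-h.$$
Since $|b|^2/|w|^2=|\sigma_2|^4|\sigma_1|^{-2}|\langle Y,Z\rangle|^{-2}$,
$$\Delta\log\frac{|b|^2}{|w|^2}=3h-\operatorname{Re}(q\bar w/w)+|a|^2-3|b|^2. \tag{14}$$

(ii) At $x_0$ we have $Y_z=-w\bar\eta$ and
$$Y_{z\bar z}=D_{\bar z}D_zY+\bar\Psi\Psi Y=-\operatorname{Re}(\bar w\zeta).$$
Hence
$$\Delta\log\langle Y,v\rangle^2=2\operatorname{Re}(\bar wc)-s|w|^2. \tag{15}$$

(iii) Let $v_2=\bar k\eta$ be the $V_2$-component of $v$. From $dv=0$,
$$D_zv_E=-\Psi v_2=-\bar k\zeta,\qquad D_{\bar z}v_2=-\bar\Psi v_E=\langle v,\bar\zeta\rangle\eta .$$
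So $D_{\bar z}D_zv_E=-\langle v,\bar\zeta\rangle\zeta$. It follows that $F_z=2\bar k\langle v,\zeta\rangle$ and $\Delta F=2|\langle v,\zeta\rangle|^2-2|k|^2h$. Therefore
$$\Delta\log F=2(1-s)|c|^2-sh. \tag{16}$$

Choose the phase of $\eta$ so that $w>0$ at $x_0$. Write $\zeta=\zeta_1+i\zeta_2$, $h_j=\langle\zeta_j,\zeta_j\rangle$ and $c_1=\operatorname{Re}c$. Then $h=h_1+h_2$ and $\operatorname{Re}q=h_1-h_2$. The vector $\zeta_2$ is orthogonal to the null vector $Y$, so $h_2\ge0$.

The vector $y$ minimizes $|\langle e_0+y,\zeta\rangle|$ on the unit sphere of $E\cap e_0^\perp$. So $\zeta_1$ lies in the span of $e_0$ and $y$, which gives
$$\zeta_1=-c_1e_0+(w-c_1)y,\qquad h_1=w^2-2wc_1 .$$
Add (14), (15) and (16), and use $|b|^2=\rho^2w^2/F$ from (6):
$$\begin{aligned}\Delta\varphi&=(2-s)h_1+(4-s)h_2+2wc_1-sw^2+2(1-s)|c|^2+|a|^2-3|b|^2\\
&=2(1-s)\,(w^2-wc_1+|c|^2)+(4-s)h_2+|a|^2-3|b|^2\\
&\ge\frac{3w^2}{2F}\,(1-2\rho^2).\end{aligned} \tag{17}$$
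The last line uses $w^2-wc_1+|c|^2\ge\frac34w^2$. It is positive because $\rho^2\le Q<\frac12$. ∎

### Step 4. Liouville properties

**Lemma 4.** (a) *Every bounded continuous subharmonic function on $\Sigma$ is constant.*

(b) *Let $t:\Sigma\to\mathbb L$ be a smooth future unit timelike field with $\langle t_z,t_z\rangle=0$ and $t_{z\bar z}\parallel t$. Then $t$ is constant.*

*Proof.* (a) This is Khas'minskii's argument. Let $u$ be such a function, and let $C$ be a nonempty compact set containing $\{\Phi\ge-\log2\}$. For $\delta>0$, the function $u+\delta\Phi$ has compact superlevel sets and is subharmonic off $C$. So it attains its maximum on $C$. Letting $\delta\to0$ gives $u\le\max_Cu$. Thus $u$ attains its maximum and is constant.

(b) We have $t_{z\bar z}=|t_z|^2t$. The function $u=-\langle t,v\rangle\ge1$ therefore satisfies $\Delta u=|t_z|^2u$. The part of $v$ orthogonal to $t$ has squared norm $u^2-1$. Since $t_z$ is isotropic, $2|u_z|^2\le|t_z|^2(u^2-1)$. Hence
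$$\Delta(-1/u)\ge|t_z|^2/u^3 .$$
By (a), $u$ is constant, and so $t_z=0$. ∎

### Step 5. We have $m=3$, and $U$ is Möbius minimal

Let $\Pi\subset E$ be the span of $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$. By (11), $E\cap\Pi^\perp$ contains no nonzero null vector, so it is definite. There are two possibilities:

* **(I)** $E\cap\Pi^\perp$ is positive definite. Equivalently, $\Pi$ contains a timelike vector.
* **(II)** $E\cap\Pi^\perp$ is a timelike line. Equivalently, $m=3$ and $\Pi$ is a spacelike plane.

Both conditions are open, so one of them holds on all of $\Sigma$.

The Gram matrix of $\operatorname{Re}\zeta,\operatorname{Im}\zeta$ has eigenvalues $(h\pm|q|)/2$. Put $G=h/|q|$. In case (I), $q\neq0$ and $-1\le G<1$, with $G=-1$ exactly where $\Pi$ is a line. In case (II), $1<G\le\infty$.

Work near a point where $q\ne0$ and $G^2\ne1$. Rescale the holomorphic section $Z$ of Step 3 holomorphically so that $\langle Z,Z\rangle=1$. Then $G=\langle Z,\bar Z\rangle$. Since $D_zZ\perp Z$, we can write
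$$D_zZ=\mu(\bar Z-GZ)+N,$$
where $\mu$ is a function and $N$ lies in the complexification of $E\cap\Pi^\perp$. Pairing with $\bar Z$ gives $G_z=\mu(1-G^2)$. By (5), $\langle RZ,\bar Z\rangle=|q|(G^2-1)$. Therefore
$$\Delta G=\langle D_zZ,\overline{D_zZ}\rangle-\langle RZ,\bar Z\rangle=\frac{G\,|G_z|^2}{G^2-1}+\langle N,\bar N\rangle-|q|(G^2-1). \tag{18}$$

**Case (I) is impossible.** Write $G=-\cos\vartheta$, with $\vartheta:\Sigma\to[0,\pi)$ continuous. Where $\vartheta>0$, (18) reads
$$\sin\vartheta\,\Delta\vartheta=\langle N,\bar N\rangle+|q|\sin^2\vartheta>0 .$$
So $\vartheta$ is bounded and subharmonic on $\Sigma$, and strictly subharmonic where it is positive. Lemma 4(a) forces $\vartheta\equiv0$.

Thus $\zeta=\lambda t$, with $\lambda\ne0$ and $t$ a future unit timelike field. Since $\mathbb Ct$ has local holomorphic sections and $t$ is real and of constant length, $Dt=0$. Hence
$$t_z=\lambda\bar\eta\neq0,\qquad t_{z\bar z}=\bar\Psi\Psi t=|\lambda|^2t.$$
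This contradicts Lemma 4(b).

**Case (II).** So $m=3$. Write $G=\cosh r$ with $0<r\le\infty$. Where $q\ne0$, (18) reads
$$\sinh r\,\Delta r=\langle N,\bar N\rangle-|q|\sinh^2r<0 ,$$
since $E\cap\Pi^\perp$ is now timelike. So $e^{-r}$ is continuous, bounded and nonnegative, and is strictly subharmonic where it is positive. Lemma 4(a) forces $e^{-r}\equiv0$, that is, $q\equiv0$.

Let $t$ be the future unit vector spanning $E\cap\Pi^\perp$, and let $Z$ again be the unnormalized holomorphic section of Step 3. By (4), $dt=Dt$. The vector $t_{\bar z}\in V_3$ is orthogonal to $t$ and to $Z$. Since $Z$ is isotropic, $t_{\bar z}$ is a multiple of $Z$, and so is isotropic.

Next, $\Psi Z=0$ and $\langle D_zZ,Z\rangle=0$. So $t_{z\bar z}$ lies in $E$ and is orthogonal to $Z$. Being real, it is parallel to $t$. By Lemma 4(b), $t$ is constant.

After a Möbius transformation we may assume $t=v$. Then $v\in E$, so $F=1$ and $H=0$ on $U$.

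### Step 6. The immersion is minimal on all of $M$

On $\partial U$ we have $\alpha^0=0$ and $H=0$, so $\alpha=0$. Let $\tilde\alpha$ equal $\alpha$ on $U$ and $0$ elsewhere. It is Lipschitz, and its derivative vanishes almost everywhere outside $U$.

View $\tilde\alpha$ as a $1$-form with values in $T^*M\otimes NM$. The Codazzi equation and $H|_U=0$ give $d^\nabla\tilde\alpha=0$ and $\delta^\nabla\tilde\alpha=0$ weakly. So $\tilde\alpha$ is annihilated by the Laplace-type operator $d^\nabla\delta^\nabla+\delta^\nabla d^\nabla$, and is smooth.

By Aronszajn's theorem [Ar], a nonzero solution of a Laplace-type equation on a connected manifold vanishes on no nonempty open set. Hence $U$ is dense and $H\equiv0$. Being minimal, $f$ is real analytic in graph coordinates, and so is the induced metric.

### Step 7. The algebraic curve

On $\tilde U$ we now have $f\in\Pi$. Let $\Gamma$ be the vector in $\mathbb C\bar\zeta$ with real part $f$. Then $\Gamma=f-i\,df(T)$ for a unit field $T$ tangent to the leaves.

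The connection $D$ preserves $v$, hence $\Pi$ and its two isotropic lines. By (4),
$$d\Gamma=i\chi\,\Gamma-\langle\Gamma,\zeta\rangle\,dz\,\bar\eta,$$
where $\chi$ is a real $1$-form with $\chi(T)=1$. This has two consequences.

First, $[\Gamma]$ is a holomorphic curve on $\Sigma$. A holomorphic lift and its first two derivatives lie in the totally isotropic space $\mathbb C\bar\zeta\oplus V_4\oplus V_5$. So (3) holds.

Second, $\langle d\Gamma,d\Gamma\rangle=0$. The imaginary part of this identity says that $T$ is a Killing field.

Nomizu's theorem [No] states that on a simply connected real analytic Riemannian manifold, a Killing field on a connected open set extends to the whole manifold. So $T$ extends from a small open set to an analytic field on the universal cover of $M$, and $\Gamma=f-i\,df(T)$ extends with it. By analyticity, the identities
$$|T|=1,\qquad\alpha(T,\cdot)=0,\qquad d\Gamma(T)=i\Gamma,\qquad\Gamma\wedge d\Gamma(X)\wedge d\Gamma(X')=0$$
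hold everywhere, for all $X,X'$.

Over the dense set $U$, the kernel of $\alpha$ is a line. So each deck transformation sends $T$ to $\pm T$. Thus $T$ and $\Gamma$ descend to a connected manifold $M'$, which is $M$ or a double cover of $M$.

The map $\Gamma$ is an immersion of $M'$ into a sphere in $\mathbb C^{n+1}$, because its real part is $f$. By the last two identities, $[\Gamma]:M'\to\mathbb{CP}^n$ has constant rank two, and the image of its differential is a complex line.

By (F), $[\Gamma]$ factors through an immersion $\gamma$ of a closed surface. This immersion is holomorphic for the induced complex structure. It satisfies (3) on an open set, hence everywhere.

Finally, $\Gamma$ defines an immersion $M'\to M_\gamma$ between closed connected threefolds. This is a finite covering, and its composition with $f_\gamma$ is $f$. ∎

**Proof of the Corollary.** The first statement is immediate. For the second, a round $S^3$ is Möbius equivalent to the Hopf lift of a line, so let $n=5$ and suppose the image of $\gamma$ is not a line.

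At a general point, $P=\operatorname{span}(\gamma,\gamma',\gamma'')$ is maximal isotropic in $\mathbb C^6$. Differentiating the isotropy relations gives $\gamma'''\in P^\perp=P$, so $P$ is constant. The isometry $\sqrt2\operatorname{Re}:P\to\mathbb R^6$ identifies $f_\gamma$ with the Hopf lift of $\gamma:\Sigma\to\mathbb P(P)\cong\mathbb{CP}^2$. ∎

## 5. Theorem B fails in class $C^{2,1}$

**Proposition 5.** *For every $m\ge4$ there is an embedded Wintgen ideal $m$-sphere of class $C^{2,1}$ in $\mathbb R^{m+2}$ that is not totally umbilic.*

*Proof.* We use the Bryant–Friedrich correspondence as stated in [Fo, §§1, 3]. It says that holomorphic curves in $\mathbb{CP}^3$ annihilating
$$z_1dz_2-z_2dz_1-z_3dz_4+z_4dz_3$$
project, under the twistor map, to superminimal surfaces of the hyperbolic unit ball in $\mathbb C^2$.

The curve $[1:\delta z^3:z:3\delta z^2]$ annihilates this form. Its projection is
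$$z\mapsto\frac{\big(z(1+3\delta^2|z|^4),\ \delta z^2(3-|z|^2)\big)}{1+\delta^2|z|^6}.$$
For small $\delta>0$ this perturbs the flat disc. It gives a smoothly embedded closed disc, transverse to the boundary sphere and non-umbilic at $z=0$.

Pass to the half-space model $\{(x,y):x\in\mathbb R^3,\ y>0\}$, with $\infty$ off the disc. Hyperbolic minimality says that the Euclidean mean curvature vector is $-\partial_y^\perp/y$. This vector is bounded, so the disc meets $\{y=0\}$ orthogonally. Near its boundary it can thus be parametrized as $(x(s,y),y)$, with $x$ smooth and $x_y(s,0)=0$.

Rotate the disc about $\mathbb R^3$ inside $\mathbb R^3\times\mathbb R^{m-1}$. The result is an embedded $m$-sphere. Near the axis it is parametrized by $(s,\mathbf y)\mapsto(x(s,|\mathbf y|),\mathbf y)$, which is of class $C^{2,1}$. It is Wintgen ideal off the axis by [LMW, Proposition 3.3], and on the axis by continuity. It is non-umbilic over $z=0$. ∎
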